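# Realizing configurations of limit cycles in degree of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Peralta-Salas realized every configuration of cycles, with prescribed multiplicities, stabilities and periods, by a planar polynomial vector field whose degree is linear in the sum $M$ of the multiplicities. We show that degree less than $6\sqrt{2M}+3$ suffices, and that the order $\sqrt M$ is optimal. Within this bound we also prescribe the smooth conjugacy class of every return map. The field has no other periodic orbit, and all its equilibria are hyperbolic.

## 1. Introduction

A *configuration* is a family $\Gamma=(C_1,\dots,C_n)$ of $n\ge1$ disjoint Jordan curves in $\mathbb R^2$. A vector field *realizes* $\Gamma$ if it has exactly $n$ limit cycles $\gamma_1,\dots,\gamma_n$ and a homeomorphism of the plane takes each $C_k$ to $\gamma_k$. By the Schoenflies theorem, only the nesting of the curves matters.

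Let $\Pi(w)$ be the return map of a limit cycle, in a transverse coordinate $w$ that vanishes on the cycle and increases outwards. Besides the period, we use three invariants.

- The *multiplicity* $m$ is the order of $w-\Pi(w)$ at $0$.
- The *interior stability* $\nu=\pm1$ is the sign of $w-\Pi(w)$ for small $w<0$. Thus $\nu=-1$ means attracting from inside.
- The *modulus* is $\kappa=|\log\Pi'(0)|\in(0,\infty)$ if $m=1$, and $\kappa=\operatorname{Res}_{w=0}\frac{dw}{w-\Pi(w)}\in\mathbb R$ if $m\ge2$.

By linearization for $m=1$ and Takens' theorem [T] for $m\geq 2$, the triple $(m,\nu,\kappa)$ determines $\Pi$ up to orientation-preserving $C^\infty$ conjugacy. The proofs do not use this fact. Throughout, $M=m_1+\dots+m_n$.

### Previous results

Let $r$ be the number of innermost curves of $\Gamma$.

- Llibre and Rodríguez [LR] realized every configuration in degree at most $2(n+r)-1$. Christopher's theorem [C], applied to a union of circles, gives degree $2n$.
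- Coll, Dumortier and Prohens [CDP] realized every configuration by a Morse–Smale Liénard system. Here too the degree is at least linear in $n$ in the worst case, because $n$ mutually exterior cycles require $n$ equilibria on a line.
- Margalef-Bentabol and Peralta-Salas [MP] also prescribed multiplicities, stabilities and periods. Their degree bound is $\deg X<2(M+r+2j)$, where $j\le2n$ is a number of auxiliary circles. For hyperbolic cycles it reads $\deg X<6n+2r$. Their fields are Darboux integrable.

Sublinear degrees are known for special arrangements. Fields of degree $O(\sqrt n)$ with at least $n$ nested cycles were constructed in [O] and [DMT]. Lundberg [L] recently achieved this in degree $O(n^{1/4})$. These results bound the number of cycles from below. They do not prescribe an arbitrary configuration or the periods. To my knowledge, no sublinear bound valid for all configurations was known, even with no further data prescribed.

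### New results

**Theorem A.** *Let $\Gamma$ be a configuration. For each $k$ prescribe a multiplicity $m_k\ge1$, an interior stability $\nu_k$, a period $T_k>0$ and a modulus $\kappa_k$. There is a polynomial vector field $X$ that realizes $\Gamma$ with these data and satisfies*
$$\deg X<6\sqrt{2M}+3 .$$
*It has no periodic orbits other than its $n$ limit cycles. It has at most $4n+1$ equilibria, all hyperbolic.*

For $10^4$ hyperbolic cycles this gives degree at most $851$, while the bound of [MP] exceeds $60000$.

**Theorem B.** *Fix $\Gamma$, the multiplicities and the stabilities. For almost every $(T_k)$, every realization has degree greater than $\sqrt n-\frac32$. For almost every $(T_k,\kappa_k)$, every realization has degree greater than $\sqrt{2n}-\frac32$.*

**Corollary.**

1. *The least degree that suffices for all configurations of $n$ curves lies between $\sqrt n$ and $6\sqrt{2n}+3$.*
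2. *The least degree that suffices for all instances of the problem of [MP] with total multiplicity $M$ lies between $\sqrt M-\frac32$ and $6\sqrt{2M}+3$.*
3. *For each single configuration of $n$ curves, the least degree that suffices for hyperbolic cycles with arbitrary periods and multipliers lies between $\sqrt{2n}-\frac32$ and $6\sqrt{2n}+3$.*

The constants are not claimed to be sharp. For an individual multiplicity vector with $M$ much larger than $n$, Theorems A and B leave a gap.

The fields of Theorem A are not given in closed form, and are not claimed to be integrable or to have algebraic cycles. A nest of $n$ cycles lies on no algebraic curve of degree less than $2n$. Hence no construction in which the field and its invariant curve have comparable degrees can give a sublinear bound. If one keeps all the additional properties obtained in [MP], the excess of their bound over $2M$ can still be reduced from order $n$ to order $\sqrt n$.

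**Theorem C.** *Every configuration, with prescribed multiplicities, interior stabilities and periods, is realized by an explicit field of degree less than $2M+4\sqrt{2n}$. This field is Darboux integrable and has a polynomial inverse integrating factor, and its limit cycles are circles.*

### Method

Sections 3–5 construct a weakly damped oscillator whose potential and damping have degree $O(M)$, and locate all zeros of its Abelian integrals. The use of a Liénard equation for a general configuration goes back to [CDP]. The gluing at separated scales is in the spirit of Viro's patchworking, which was applied to vector fields in [IS].

Section 6 lowers the degree by compressing the plane onto the curve $y=x^d$. This shear and the accompanying monomial substitution appear in [L], where they are used on a compact annulus. Here we also need control of the whole plane.

Section 7 adjusts all the invariants exactly. We use the **Poincaré–Miranda theorem**: a continuous map $\Theta$ from a cube in $\mathbb R^p$ to $\mathbb R^p$ has a zero if each $\Theta_i$ is positive on one face orthogonal to the $i$-th axis and negative on the opposite face.

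## 2. Two tools

### A substitution

Fix an integer $d\ge2$. Given a polynomial $p(x)$, replace each monomial $x^{i+dj}$, $0\le i<d$, by $x^iy^j$, and call the result $\tilde p(x,y)$. Since $i+j=(i+dj)/d+i(1-1/d)$, we have
$$\tilde p(x,x^d)=p(x),\qquad \deg\tilde p\le d-2+\frac{\deg p+1}{d}.\tag{1}$$

### Prescribing periods

**Lemma 1.** *Let $\gamma_1,\dots,\gamma_n$ be distinct periodic orbits of a polynomial field $Y$, and let $T_1,\dots,T_n>0$. There is a polynomial $G>0$ on $\mathbb R^2$, with $\deg G\le1+\sqrt{8n-7}$, such that each $\gamma_k$ has period $T_k$ for $GY$.*

*Proof.* Let $e\ge0$ be the least integer with $(e+1)(e+2)\ge2n$. Then $e(e+1)\le2n-2$, so $2e+2\le1+\sqrt{8n-7}$. The space $\mathcal P_e$ of polynomials of degree at most $e$ has dimension at least $n$.

We claim that for every nonempty $S\subset\{1,\dots,n\}$, the restriction of $\mathcal P_e$ to $\bigcup_{k\in S}\gamma_k$ has rank at least $|S|$. This is clear if the restriction is injective. Otherwise let $j\le e$ be the least degree of a nonzero polynomial vanishing on this union. The rank is then at least $\dim\mathcal P_{j-1}=j(j+1)/2$.

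Each $\gamma_k$, $k\in S$, is analytic, so it lies on one irreducible factor of that polynomial. By Harnack's inequality, applied to the normalization, a factor of degree $i$ carries at most $1+(i-1)(i-2)/2\le i(i+1)/2$ of these curves. Summing over the factors gives $|S|\le j(j+1)/2$, which proves the claim.

Rado's theorem [R] says that subsets $E_1,\dots,E_n$ of a finite-dimensional vector space have linearly independent representatives if $\dim\operatorname{span}\bigcup_{k\in S}E_k\ge|S|$ for all $S$. Apply it with $E_k$ the set of evaluation functionals at points of $\gamma_k$. We obtain points $p_k\in\gamma_k$ and polynomials $\ell_k\in\mathcal P_e$ with $\ell_k(p_j)=\delta_{jk}$. Replacing $\ell_1$ by $1-\sum_{k>1}\ell_k$, we may assume $\sum\ell_k=1$.

For $s\in[0,1]^n$ put
$$G_s(p)=\sum_k\ell_k(p)^2\big(|p-p_k|^2+s_k\big),\qquad \omega_k(s)=\Big(\oint_{\gamma_k}\frac{dt}{G_s}\Big)^{-1},$$
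where $t$ is the time of $Y$. The polynomial $G_s$ is nonnegative, and its zeros are exactly the $p_k$ with $s_k=0$. If $s_k=0$, the integral diverges and $\omega_k=0$. By Fatou's lemma, $\omega_k$ is continuous at such points. Elsewhere it is continuous and positive.

Choose $K$ so large that $K\omega_k>1/T_k$ on the face $s_k=1$, for every $k$. By Poincaré–Miranda, some $s$ satisfies $K\omega_k(s)=1/T_k$ for all $k$. All the $s_k$ are then positive, and $G=KG_s$ works. ∎

## 3. Weakly damped oscillators

For polynomials $U(x)$, $\Psi(x,z)$ and $\varepsilon>0$, consider
$$\dot x=z,\qquad \dot z=-U'(x)-\varepsilon z\Psi(x,z).\tag{2}$$
We call this the system $(U,\Psi,\varepsilon)$. Convergence of polynomials always means convergence of coefficients, with bounded degrees.

The energy $H=z^2/2+U(x)$ satisfies $\dot H=-\varepsilon\Psi z^2$. So on every periodic orbit
$$\oint\Psi\,|z|\,|dx|=0.\tag{3}$$

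Each half-line $\{x=c,\ z>0\}$ or $\{x=c,\ z<0\}$ is a transversal, so a periodic orbit meets it at most once. The orbit therefore consists of an upper and a lower graph over an interval $[a,b]$, which we call its *span*. We have $U'(a)<0<U'(b)$, so the span contains a local minimum of $U$. Two periodic orbits are nested exactly when their spans are nested. We say that two intervals are *within* $\eta$ if corresponding endpoints differ by at most $\eta$.

An interval $J=[a,b]$ with $a<b$ is *admissible* for $U$, of *level* $h$, if $U(a)=U(b)=h$ and $U\le h$ on $J$. For a polynomial $\psi(x)$ put
$$I(J)=\sqrt8\int_J\psi\sqrt{h-U}\,dx.$$
An admissible interval is *null* for $(U,\psi)$ if $I(J)=0$. It is *regular* if $U<h$ in its interior and $U'(a)U'(b)\ne0$.

We use the classical Poincaré–Pontryagin formula. Let $J(h)$, $h_1\le h\le h_2$, be a continuous family of regular intervals of $U_0$. For $(U,\Psi,\varepsilon)$ near $(U_0,\psi,0)$, consider the return map to the $x$-axis at the right endpoints. In the coordinate $h=U(x)$ it has the form
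$$h\mapsto h-\varepsilon\Delta(h).\tag{4}$$
Here $\Delta$ is analytic in $h$, $\varepsilon$ and the coefficients, and equals $I(J(h))$ at $(U_0,\psi,0)$. This follows by integrating $\dot H$ over one turn.

**Lemma 2.** *Let $(U_i,\Psi_i,\varepsilon_i)\to(U,\psi,0)$, where $\psi=\psi(x)$. Let $\gamma_i$ be periodic orbits of these systems, with spans $[a_i,b_i]\to[a,b]$. Then the energy $H_i$ tends to $U(a)$ uniformly on $\gamma_i$. If $a<b$, then $[a,b]$ is null for $(U,\psi)$. If $a=b$, then $\psi(a)=0$.*

*Proof.* Start at $(a_i,0)$. As long as $|H_i-U_i(a_i)|\le1$, the coordinate $z$ is uniformly bounded, so $|dH_i|\le C\varepsilon_i|dx|$. The total variation of $x$ is $2(b_i-a_i)$. Hence $H_i=U_i(a_i)+O(\varepsilon_i)$ on all of $\gamma_i$.

If $a<b$, it follows that $[a,b]$ is admissible, and we pass to the limit in (3). If $a=b$, the orbits shrink to $(a,0)$, and by (3) each contains a zero of $\Psi_i$. ∎

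The *exponent* of a periodic orbit is $\chi=\oint\operatorname{div}\,dt=\log\Pi'(0)$. The next lemma describes cycles near a homoclinic loop.

**Lemma 3.** *Let $J=[a,s]$ be admissible for $U_0$. Assume that $U_0<U_0(a)$ on $(a,s)$, $U_0'(a)<0$, $U_0'(s)=0>U_0''(s)$ and $\psi(s)\ne0$. There is $\eta>0$ such that every system close enough to $(U_0,\psi,0)$ has at most one periodic orbit with span within $\eta$ of $J$. The period $T$ and the exponent $\chi$ of such an orbit satisfy*
$$\frac12\le\frac{-\chi}{\varepsilon T\,\psi(s)}\le2.\tag{5}$$

*Proof.* Take systems tending to $(U_0,\psi,0)$ and periodic orbits whose spans tend to $J$. The right turning points tend to the equilibrium $(s,0)$, so $T\to\infty$.

Fix a small $\theta>0$. The time spent in $x\le s-\theta$ stays bounded, by continuous dependence for the solution through the left turning point. By Lemma 2, the rest of the orbit eventually lies in a neighbourhood of $(s,0)$ that shrinks with $\theta$. So the time average of $\Psi+z\Psi_z$, which equals $-\chi/(\varepsilon T)$, tends to $\psi(s)$. This proves (5) for small $\eta$ and nearby systems.

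We may also assume that $U'<0$ on $[a-\eta,a+\eta]$ and $U''<0$ on $[s-\eta,s+\eta]$. Suppose that two orbits have spans within $\eta$ of $J$. They are nested. Since $U'>0$ at both right endpoints, the annulus between them contains no equilibrium.

Every periodic orbit in this annulus therefore surrounds the inner one, and so has span within $\eta$ of $J$. By (5), all these orbits are hyperbolic with the same stability. By Poincaré–Bendixson, a nonperiodic orbit in the annulus has one of them as its $\alpha$-limit set and one as its $\omega$-limit set. This is impossible. ∎

## 4. Building blocks

First let $U=x^{2r_0}(x-1)^{2r_1}$ and $\phi=x^{2l_0}(x-1)^{2l_1}$, with integers $r_0,r_1\ge1$ and $l_0,l_1\ge0$. The only local maximum of $U$ is at $s=r_0/(r_0+r_1)$, and it is nondegenerate. Put $h_s=U(s)$.

An admissible interval is *left* if it contains $0$ but not $1$, *right* if it contains $1$ but not $0$, and *outer* if it contains both. Left and right intervals have levels in $(0,h_s]$. Outer intervals have levels in $[h_s,\infty)$. Let $J_*=[a,s]$ be the largest left interval.

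**Lemma 4.** *There is a monic quadratic $q$, with $q(0)<0$ and $q>0$ on $[s,\infty)$, with the following properties.*

1. *For $\psi=\phi q$, we have $I(J_*)=0$, $I<0$ on the other left intervals, and $I>0$ on right and outer intervals.*
2. *For all small $\lambda>0$, the pair $(U,\phi(q-\lambda))$ has no null interval.*

*Proof.* For $0<u\le h_s$, consider the monic quadratic vanishing at the endpoints of the left interval of level $u$. It tends to $x^2$ as $u\to0$. The corresponding value of $I(J_*)$ is positive for small $u$ and negative for $u=h_s$. Fix $u\in(0,h_s)$ at which it vanishes, and call that quadratic $q$.

On $(-\infty,s]$, the sign of $q$ is the sign of $U-u$. For $h>u$ put
$$K(h)=\int_{-\infty}^s\phi\,q\,\sqrt{\frac{\max(h-U,0)}{h-u}}\;dx.$$
The square root is strictly decreasing in $h$ where $U<u$, and nondecreasing where $U>u$. Hence $K$ is strictly increasing, and $K(h_s)=0$.

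This gives $I<0$ on left intervals with $u<h<h_s$. For $h\le u$ the same inequality follows from the sign of $q$. On an outer interval, the part $x\le s$ contributes $\sqrt{8(h-u)}\,K(h)\ge0$, and the rest contributes a positive amount. On right intervals $q>0$. This proves part 1.

Subtracting $\lambda>0$ from $q$ makes $I$ negative on all left intervals. For small $\lambda$ we still have $q-\lambda>0$ on $[s,\infty)$, which handles the right intervals. On the outer interval of level $h$, consider the mean of $q$ with respect to $\phi\sqrt{h-U}\,dx$. It is positive and continuous for $h\ge h_s$. It tends to $+\infty$ with $h$, because the normalized mass of each compact set tends to $0$. So it has a positive lower bound, and part 2 follows. ∎

The second block produces multiple cycles. Fix $m\ge2$. For a germ $\Delta(h)=\sum_j\Delta_j(h-1)^j$ with $\Delta_m\ne0$, put
$$\mathcal J\Delta=\Big(\Delta_0,\dots,\Delta_{m-1},\ \operatorname{Res}_{h=1}\frac{dh}{\sum_{j\ge m}\Delta_j(h-1)^j}\Big)\in\mathbb R^{m+1}.$$
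This is an analytic function of $\Delta_0,\dots,\Delta_{2m-1}$.

Let $U=x^{2r}$ and $\phi=x^{2l}$, with integers $r\ge1$ and $l\ge0$. There is one admissible interval of each level $h>0$, and we write $I(h)$ for its integral.

**Lemma 5.** *There is an analytic family $q_\lambda$ of monic polynomials of degree $2m+4$, defined for small $\lambda\in\mathbb R^{m+1}$, such that $\mathcal JI=\lambda$ for $\psi=\phi q_\lambda$. For $\lambda=0$, the only zero of $I$ is $h=1$, we have $I^{(m)}(1)>0$, and $q_0(0)$ has sign $(-1)^m$.*

*Proof.* Write $h=u^r$. For $\psi=\phi x^{2j}$, scaling gives $I=b_ju^{l+j+(r+1)/2}$ with $b_j>0$. So for every monic $P$ of degree $m+2$ there is a unique even monic $q$ of degree $2m+4$ for which
$$I=b_{m+2}\,u^{l+(r+1)/2}P(u).$$
Moreover $q(0)$ has the sign of $P(0)$. Take
$$P(u)=\sum_{j<m}p_j(u-1)^j+(u-1)^m\big((u-1)^2-2\tau(u-1)\cos\theta+\tau^2\big),$$
with $\tau>0$ and $0<\theta<\pi$. The quadratic factor is positive on $\mathbb R$.

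When $p=0$, the first $m$ components of $\mathcal JI$ vanish. Substituting $u=1+\tau w$ shows that the last component is $r\,b_{m+2}^{-1}\tau^{-m-1}$ times the coefficient of $w^{m-1}$ in
$$\frac{(1+\tau w)^{(r-3)/2-l}}{1-2w\cos\theta+w^2}.$$
At $\tau=0$ this coefficient is $\sin(m\theta)/\sin\theta$, which has a simple zero at $\theta=\pi/m$. Fix $\tau>0$ so small that the coefficient still has a simple zero $\theta_0\in(0,\pi)$.

The first $m$ components of $\mathcal JI$ depend on $p$ through an invertible triangular matrix, and do not depend on $\theta$. So $(p,\theta)\mapsto\mathcal JI$ is a local diffeomorphism taking $(0,\theta_0)$ to $0$. Its inverse gives the required family. ∎

## 5. Assembling the blocks

Let $n'$ be the number of indices with $m_k\ge2$, and put $A=M+n+2n'$. Note that $A\ge2n$.

### The tree

We use a rooted tree in which every vertex $v$ has a sign $\sigma_v$, and its children occupy distinct positions $e\in\{0,1\}$. A vertex that is not a leaf has one of four types and carries a monic polynomial $q_v$ of even degree.

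| Type | Sign of child 0 | Sign of child 1 | $q_v$ |
|---|---|---|---|
| fork | $\sigma_v$ | $\sigma_v$ | $1$ |
| switch | $-\sigma_v$ | $\sigma_v$ | $q-\lambda$ from Lemma 4, with a fixed small $\lambda>0$ |
| loop | $-\sigma_v$ | $\sigma_v$ | $q-\lambda_v$ from Lemma 4, with a parameter $\lambda_v\in\mathbb R$ |
| $m$-fold | $(-1)^m\sigma_v$ | no child | $q_{\lambda_v}$ from Lemma 5, with a parameter $\lambda_v\in\mathbb R^{m+1}$ |

The lemmas are applied with the following exponents. For the subtree in position $e$, let $r_e$ be its number of leaves, and let $2l_e$ be the sum of the degrees of its polynomials. The *model* at $v$ is the pair
$$U_v(\xi)=\prod_e(\xi-e)^{2r_e},\qquad \psi_v(\xi)=q_v(\xi)\prod_e(\xi-e)^{2l_e}.$$
In every case, for small parameters, $q_v(e)\ne0$ and the child in position $e$ has sign $\sigma_v\operatorname{sgn}q_v(e)$.

Let $R_0$ be the unbounded component of the complement of $\Gamma$, and put $\nu_0=1$. For $k\ge1$, let $R_k$ be the component with outer boundary $C_k$. Working from the inside out, we build trees $\mathcal T(R_k)$ with root sign $\nu_k$ and trees $\mathcal T(C_k)$ with root sign $(-1)^{m_k}\nu_k$.

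- To build $\mathcal T(R_k)$, start with a leaf of sign $\nu_k$. For each inner boundary curve $C_j$ of $R_k$, add a new root of sign $\nu_k$, with $\mathcal T(C_j)$ in position $0$ and the tree built so far in position $1$. The new root is a fork or a switch, as the signs require.
- The tree $\mathcal T(C_k)$ has a root $v_k$ with $\mathcal T(R_k)$ in position $0$. If $m_k\ge2$, the root is $m_k$-fold. If $m_k=1$, it is a loop, with a new leaf in position $1$.

From now on we use the tree $\mathcal T(R_0)$. It has at most $2n+1$ leaves and at most $n$ switches, so
$$N:=\sum_v\deg q_v\le2n+2M+4n'=2A.$$
The vertex $v_j$ is a strict descendant of $v_k$ exactly when $C_j$ lies inside $C_k$. In that case it descends through position $0$.

Collect the parameters into $\lambda=(\lambda_{v_1},\dots,\lambda_{v_n})$. Put $J_k=J_*$ if $v_k$ is a loop, and $J_k=[-1,1]$ otherwise. At $\lambda=0$, the model at $v_k$ has $J_k$ as its only null interval, by Lemmas 4 and 5. The models at forks and switches have none.

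### The potential and the damping

Let $|v|$ be the depth of $v$, and let $\delta>0$ be small. Define centres by $c_{\rm root}=0$ and $c_u=c_v+e\delta^{|v|}$ when $u$ is the child of $v$ in position $e$. Put $B=N\max_v|v|$ and
$$W=\prod_{\text{leaves }\ell}(x-c_\ell)^2,\qquad f_0=\prod_{\text{non-leaves }v}\delta^{|v|\deg q_v}\,q_v\Big(\frac{x-c_v}{\delta^{|v|}}\Big),\qquad f=f_0+\delta^{B+1}f_\infty .$$
Here $f_\infty\ge0$ is a polynomial depending only on $A$. It is specified in Section 6.

The polynomial $f_0$ is monic of degree $N\le2A$, and $\deg W'\le4n+1\le2A+1$. The points $c_\ell$ are distinct. By Rolle's theorem, all critical points of $W$ are nondegenerate, and the local minima are the $c_\ell$.

The *chart* of a non-leaf vertex $v$ is the coordinate $\xi$ given by $x=c_v+\delta^{|v|}\xi$. Consider the factor of $f_0$ belonging to a vertex $u$. After division by a suitable power of $\delta$, with exponent at most $|v|\deg q_u$, it has the following limit in this chart as $\delta\to0$:

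- $q_v(\xi)$, if $u=v$;
- $(\xi-e)^{\deg q_u}$, if $u$ descends from $v$ through position $e$;
- the constant $q_u(e)$, if $v$ descends from $u$ through position $e$;
- $1$ otherwise, since $q_u$ is monic of even degree.

The factors of $W$ behave in the same way. Hence there are integers $\alpha_v\ge0$ and $0\le\beta_v\le B$ such that, in the chart of $v$ and uniformly for small $\lambda$,
$$\delta^{-2\alpha_v}W\to U_v,\qquad \delta^{-\beta_v}f\to\rho_v(\lambda)\,\psi_v.\tag{6}$$
Here $\rho_v$ is the product of the constants $q_u(e)$ over the strict ancestors of $v$. It is continuous and nonzero, and its sign is $\sigma_v$.

**Lemma 6.** *Let $\eta>0$. If $\delta$ and $|\lambda|$ are small enough, then $f(c_\ell)\ne0$ for every leaf $\ell$. Moreover, every null interval of $(W,f)$ is within $\eta$ of $J_k$ in the chart of $v_k$, for some $k$.*

*Proof.* Fix a leaf $\ell$ and a vertex $u\ne\ell$. Let $j<|\ell|$ be the depth of their last common ancestor, which may be $u$ itself. Then all complex roots of the factor of $W$ or $f_0$ belonging to $u$ lie at distance comparable to $\delta^j$ from $c_\ell$. If $u$ is an ancestor of $\ell$, this holds because $q_u(e)\ne0$. Otherwise it holds because $u$ and $\ell$ descend through different positions. In particular $|f_0(c_\ell)|\ge c\,\delta^B$ for some constant $c>0$, so $f(c_\ell)\ne0$.

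Suppose that the second assertion fails along a sequence $(\delta_i,\lambda_i)\to0$, for null intervals of lengths $L_i$. Each of them contains a local minimum of $W$. After passing to a subsequence, they all contain $c_\ell$ for one leaf $\ell$, and $L_i/\delta_i^j$ converges in $[0,\infty]$ for each $0\le j<|\ell|$.

*Case 1: one of these limits is finite and nonzero.* Use the chart of the ancestor of $\ell$ of that depth. By (6), a subsequence of the intervals converges to a null interval of its model at $\lambda=0$. So that ancestor is some $v_k$ and the limit is $J_k$, a contradiction.

*Case 2: all the limits are $0$ or $\infty$.* Put $x=c_\ell+L_i\xi$. In this coordinate, the roots of each factor either all tend to $0$ or all tend to $\infty$. Every factor has even degree. So along a subsequence, a positive multiple of $W$ tends to $\xi^{2r}$ for some $r\ge1$, and
$$f_0/K_i\to\pm\xi^{2l}\quad\text{for some }l\geq0,\qquad K_i=\prod_{f_0(\alpha)=0}\max(L_i,|\alpha-c_\ell|)\ge c\,\delta_i^B,$$
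where roots are counted with multiplicity. The rescaled intervals are admissible and have length one, so they tend to $[-\frac12,\frac12]$.

If $L_i\to0$, the term $\delta_i^{B+1}f_\infty/K_i$ tends to zero. Then $[-\frac12,\frac12]$ is null for $(\xi^{2r},\pm\xi^{2l})$, which is false. If $L_i\to\infty$, the limit of $f_0/K_i$ is $+\xi^N$. So the contribution of $f_0$ to $I$ is eventually positive, and that of $f_\infty$ is nonnegative. This is again a contradiction. ∎

## 6. Lowering the degree

Put $d=\lceil\sqrt{A+1}\,\rceil\ge2$. Let $2E$ be the least even integer greater than $d-2+2(A+1)/d$. By (1), the polynomials $\tilde f_0$ and $g:=\widetilde{W'}$ have degree less than $2E$. Set
$$f_\infty=x^{2E}+x^{2dE},\qquad F(x,y)=\tilde f_0(x,y)+\delta^{B+1}(x^{2E}+y^{2E}).$$
Then $F(x,x^d)=f(x)$ and $g(x,x^d)=W'(x)$. Define a vector field $Y$ by
$$\dot x=z,\qquad\dot z=-g(x,y)-\varepsilon zF(x,y),\qquad\text{where } y=x^d+\varepsilon^2z.\tag{7}$$

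Both $(x,y)$ and $(x,z)$ are global coordinates on the plane. In the coordinates $(x,y)$, the function $z=(y-x^d)/\varepsilon^2$ has degree $d$, and
$$\dot x=z,\qquad\dot y=d\,x^{d-1}z-\varepsilon^2g-\varepsilon^3zF.$$
Since $2E\le d+2(A+1)/d$, in these coordinates
$$\deg Y\le2d+\frac{2(A+1)}d=4\sqrt{A+1}+\frac{2(d-\sqrt{A+1})^2}{d}\le4\sqrt{A+1}+1.\tag{8}$$

In the coordinates $(x,z)$, the field is the system $(W,\Psi,\varepsilon)$ with
$$\Psi=F(x,x^d+\varepsilon^2z)+\varepsilon\int_0^1g_y(x,x^d+\theta\varepsilon^2z)\,d\theta.\tag{9}$$
In particular $\Psi\to f$ as $\varepsilon\to0$.

**Lemma 7.** *Fix $\delta$ and a compact set of parameters $\lambda$. For small $\varepsilon$, all periodic orbits of (7) lie in a compact subset of the $(x,z)$-plane that does not depend on $\varepsilon$ or $\lambda$.*

*Proof.* The term $\delta^{B+1}(x^{2E}+y^{2E})$ dominates $\tilde f_0$ and $g$ at infinity. Choose $R$ so that $F\ge|g|$ outside the square $|x|,|y|\le R$, and so that all the $c_\ell$ lie in $[-R,R]$. On the square, $|F|,|g|\le C$ for some $C$.

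On either graph of a periodic orbit, wherever $|z|\ge1/\varepsilon$, we have
$$\frac{d|z|}{|dx|}\le\varepsilon(|g|-F).$$
The right side is nonpositive outside the square and at most $2C\varepsilon$ inside it. Each graph starts at $z=0$, so $|z|\le1/\varepsilon+4RC\varepsilon$. Thus for small $\varepsilon$ the orbit lies in the strip $|y-x^d|\le1$.

In this strip the integral in (9) is $O((1+|x|+|y|)^{2E-1})$. After enlarging $R$ and $C$, independently of $\varepsilon\leq1$ and $\lambda$, we therefore have on the orbit
$$\Psi\ge1\ \text{ for }|x|\ge R,\qquad|\Psi|\le C\ \text{ for }|x|\le R.$$

Let $h$ be the maximum of $H$ on the orbit. Since $W\ge0$, we have $|z|\le\sqrt{2h}$. The energy can increase only over $[-R,R]$, and its total increase is at most $4RC\sqrt{2h}$. So $H\ge h/2$ on the whole orbit if $h$ is large.

Put $R'=R+3RC$. If also $h\ge4\max_{|x|\le R'}W$, then $z^2\ge h/2$ at all points of the orbit over $[-R',R']$. The span contains some $c_\ell$ and has no endpoint in $[-R',R']$, so it contains $[-R',R']$. Therefore
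$$\oint\Psi|z||dx|\ge4(R'-R)\sqrt{h/2}-4RC\sqrt{2h}>0,$$
contradicting (3). So $h$ is uniformly bounded. ∎

## 7. Proof of Theorem A

We choose positive numbers $\eta,\mu,\delta,\varepsilon$ in this order, each sufficiently small in terms of the preceding ones. The parameter $\lambda$ ranges over the cube $\Lambda$ on which every coordinate lies in $[-\mu,\mu]$.

In the chart of $v$, put $z=\delta^{\alpha_v}\zeta$ and multiply the time variable by $\delta^{\alpha_v-|v|}$. The field (7) becomes the system
$$(\delta^{-2\alpha_v}W,\ \delta^{-\beta_v}\Psi,\ \varepsilon_v),\qquad\varepsilon_v=\varepsilon\,\delta^{|v|-\alpha_v+\beta_v}.\tag{10}$$
By (6) and (9), taking $\delta$ small and then $\varepsilon$ small makes (10) as close as we wish to $(U_v,\rho_v\psi_v,0)$, uniformly on $\Lambda$.

Choose $\eta$ so that the following hold for the models at $\lambda=0$.

- All intervals within $3\eta$ of $J_k$ contain a fixed neighbourhood of $0$.
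- At each loop vertex, Lemma 3 holds for $(U_v,\rho_v\psi_v)$ with $3\eta$ in place of $\eta$.
- At each $m$-fold vertex, $I^{(m)}>0$ on a compact interval $Q_v\subset(0,\infty)$ whose interior contains $U_v([1-3\eta,1+3\eta])$. Here $I$ is the integral of the model $(U_v,\psi_v)$.

Say that a periodic orbit has *class $k$* if its span is within $3\eta$ of $J_k$ in the chart of $v_k$.

### Step 1: location of the periodic orbits

If $C_j$ lies inside $C_k$, then spans of class $j$ shrink to $0$ in the chart of $v_k$ as $\delta\to0$. If neither curve lies inside the other, then spans of the two classes shrink to the two different points $0$ and $1$ in the chart of the last common ancestor of $v_j$ and $v_k$. So for small $\delta$ the classes are mutually exclusive, and orbits of different classes are nested exactly as in $\Gamma$.

Take $\mu$ and $\delta$ so small that Lemma 6 applies on $\Lambda$. We claim that for small $\varepsilon$ and all $\lambda\in\Lambda$, every periodic orbit has span within $2\eta$ of some $J_k$ in the chart of $v_k$.

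Otherwise take counterexamples with $\varepsilon\to0$. By Lemma 7, we may assume that their spans and their parameters converge. The limit of the spans contains some $c_\ell$, where $f\ne0$. By Lemma 2 it is therefore a null interval of $(W,f)$. This contradicts Lemma 6 and proves the claim.

It remains to find $\lambda\in\Lambda$ for which each class contains exactly one orbit, with the prescribed invariants. We construct continuous maps $\Theta_k$ on $\Lambda$ whose vanishing ensures this.

### Step 2: multiple cycles

Let $v=v_k$ and $m=m_k\ge2$. Let $\Delta$ be the function in (4) for the system (10), defined on $Q_v$. It is close to $\rho_vI$ in $C^{2m-1}$. In particular $\sigma_v\Delta^{(m)}>0$ on $Q_v$. Put
$$\Theta_k(\lambda)=\mathcal J\Delta-(0,\dots,0,\varepsilon_v\kappa_k).$$
By Lemma 5, this is as close as we wish, uniformly on $\Lambda$, to
$$(\rho_v\lambda_{v,0},\ \dots,\ \rho_v\lambda_{v,m-1},\ \lambda_{v,m}/\rho_v).$$
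So each component has opposite signs on the two corresponding faces of $\Lambda$.

Suppose that $\Theta_k(\lambda)=0$. Then $\Delta$ has a zero of order exactly $m$ at $h=1$. By Taylor's formula, it has no other zero in $Q_v$. So there is exactly one orbit of class $k$, and its multiplicity is $m$. By (4), its interior stability is $(-1)^m\sigma_v=\nu_k$, and its modulus is $\operatorname{Res}_{h=1}dh/(\varepsilon_v\Delta)=\kappa_k$.

### Step 3: hyperbolic cycles

Let $v=v_k$ be a loop vertex. By Lemma 3, for each $\lambda\in\Lambda$ there is at most one orbit of class $k$. If it exists, it is hyperbolic, and its exponent $\chi$ has sign $-\sigma_v=\nu_k$. Define
$$\Theta_k(\lambda)=\begin{cases}1/|\chi|-1/\kappa_k&\text{if this orbit exists,}\\-1/\kappa_k&\text{otherwise.}\end{cases}$$

*Continuity.* If the orbit exists at $\lambda$, its span is within $2\eta$ of $J_k$, by Step 1. Being hyperbolic, it persists as an orbit of class $k$ for nearby parameters, and $\chi$ varies continuously.

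Suppose instead that it does not exist at $\lambda$, but exists at parameters $\lambda_i\to\lambda$. If the periods had a bounded subsequence, a further subsequence of the orbits would converge to a periodic orbit of class $k$ at $\lambda$. So the periods tend to infinity. By (5), $|\chi|\to\infty$. Thus $\Theta_k$ is continuous on $\Lambda$.

*The face $\lambda_v=\mu$.* Here the model has no null interval, by part 2 of Lemma 4. By Lemma 2 and compactness of the face, there is no orbit of class $k$ once (10) is close enough to its limit. So $\Theta_k<0$ on this face.

*The face $\lambda_v=-\mu$.* Before choosing $\mu$, fix $h_1<h_s$ such that the left intervals with levels in $[h_1,h_s]$ are within $\eta$ of $J_*$. For $\psi=\phi(q+\mu)$ with $\mu$ small, part 1 of Lemma 4 shows that $I$ is negative at level $h_1$ and positive on $J_*$. So it is positive at some level $h_2\in(h_1,h_s)$.

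The left intervals with levels in $[h_1,h_2]$ are regular. By (4), the system (10) has an orbit of class $k$ whose period is bounded independently of $\delta$ and $\varepsilon$. By (5), $|\chi|=O(\varepsilon_v)$. So $\Theta_k>0$ on this face for small $\varepsilon$.

If $\Theta_k(\lambda)=0$, the orbit of class $k$ exists and has exponent $\nu_k\kappa_k$.

### Step 4: conclusion

By Poincaré–Miranda, $(\Theta_1,\dots,\Theta_n)$ vanishes at some $\lambda\in\Lambda$. For this parameter, $Y$ has exactly $n$ periodic orbits. They realize $\Gamma$ with the prescribed multiplicities, stabilities and moduli.

The equilibria of $Y$ are the points with $z=0$ and $W'(x)=0$, so there are at most $4n+1$ of them. The linearization there has determinant $W''(x)$ and trace $-\varepsilon\Psi(x,0)$. At a maximum of $W$ the determinant is negative. At a minimum $c_\ell$ it is positive, and the trace is nonzero for small $\varepsilon$ because $f(c_\ell)\ne0$ on $\Lambda$. So all equilibria are hyperbolic.

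Finally, apply Lemma 1 in the coordinates $(x,y)$, and put $X=GY$. This sets the periods. Since $G>0$, it preserves the orbits, the return maps and the hyperbolicity of the equilibria. By (8) and concavity of the square root,
$$\deg X\le4\sqrt{A+1}+2\sqrt{2n-\tfrac74}+2\le6\sqrt{\frac{2A+2n}3+\frac1{12}}+2.$$
Since $n+n'\le M$, we have $2A+2n=2M+4(n+n')\le6M$. Hence
$$\deg X\le6\sqrt{2M+\tfrac1{12}}+2<6\sqrt{2M}+3.\qquad∎$$

## 8. Lower bounds

**Proof of Theorem B.** The fields of degree at most $D$ form a vector space of dimension $(D+1)(D+2)$. Let $\mathcal Z$ be the set of tuples $(X,p_1,\dots,p_n)$ in which $\deg X\le D$ and each $p_k$ lies on a limit cycle of $X$ of multiplicity $m_k$.

Fix a point of $\mathcal Z$ and transversals through its points $p_k$. The return maps $\Pi_k(w,X)$ and the return times are analytic in $(w,X)$. By the implicit function theorem, the equation
$$\partial_w^{m_k-1}\big(w-\Pi_k(w,X)\big)=0$$
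has a unique local solution $w_k(X)$, which is analytic. At every nearby point of $\mathcal Z$, the $k$-th cycle crosses the transversal at $w_k(X)$. Its period is the return time at $w_k(X)$. Its modulus is an analytic function of finitely many Taylor coefficients of $\Pi_k$ at $w_k(X)$.

So, locally on $\mathcal Z$, the periods and moduli are given by analytic functions of $X$ alone. Countably many such neighbourhoods cover $\mathcal Z$. Hence the realizable period vectors have measure zero if $(D+1)(D+2)<n$. Likewise, the realizable vectors of periods and moduli have measure zero if $(D+1)(D+2)<2n$. The theorem follows, since $(D+1)(D+2)<(D+\frac32)^2$. ∎

**Proof of the Corollary.** The upper bounds follow from Theorem A. The lower bounds in parts 2 and 3 follow from Theorem B with all $m_k=1$.

For part 1, let a field of degree $D$ have $n$ mutually exterior limit cycles. Divide it by the greatest common divisor of its components. The cycles remain periodic orbits, so each surrounds an equilibrium of the quotient. Bézout's theorem gives $n\le D^2$. ∎

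## 9. Proof of Theorem C

We use the closed-form construction of [LR] and [MP]. The new point is that winding numbers of a single polynomial of low degree set all the stabilities, so no auxiliary circles are needed.

Represent $\Gamma$ by circles $C_k=\{f_k=0\}$, where $f_k=(x-x_k)^2+y^2-r_k^2$. Let $s_k$ be the sign of $\prod_{j\ne k}f_j^{m_j}$ on $C_k$, and put $e_k=(-1)^{m_k+1}s_k\nu_k$.

Let $d=\lceil\sqrt{2n}\,\rceil$. For small $\delta>0$, the graph $y=\delta x^d$ crosses each $C_k$ transversally in exactly two points, with abscissas $a_k<b_k$. Choose a real polynomial $P$ of degree at most $2n-1$ with $P(b_k)=e_k$ and $P(a_k)=-e_k$. Put
$$Z=\tilde P(x,y/\delta)+i\,(y-\delta x^d).$$
By (1), $\deg Z\le2\sqrt{2n}$. The polynomial $Z$ has finitely many zeros in $\mathbb R^2$, and none on the circles. Its imaginary part is positive on the upper arc of $C_k$ and negative on the lower arc. So its winding number along $C_k$, oriented counterclockwise, is $e_k$.

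For constants $\tau_k>0$ define
$$\Omega=d\arg Z+\sum_k\tau_k\frac{df_k}{f_k^{m_k}}=\Omega_1\,dx+\Omega_2\,dy,\qquad V=|Z|^2\prod_kf_k^{m_k},\qquad X=V\,(\Omega_2,-\Omega_1).$$
Then $X$ is polynomial, and $\deg X<\deg V\le2M+4\sqrt{2n}$. Since $\Omega$ is closed, $V$ is an inverse integrating factor and $\exp\int\Omega$ is a Darboux first integral. Every limit cycle lies in the zero set of an inverse integrating factor [GLV]. So the only possible limit cycles are the $C_k$.

On $C_k$ we have $X=\tau_k\,(V/f_k^{m_k})\,(\partial_yf_k,-\partial_xf_k)$. So $C_k$ is a periodic orbit, and it runs clockwise exactly when $s_k=1$. Its period is inversely proportional to $\tau_k$ and does not depend on the other $\tau_j$. Choose $\tau_k$ to make it equal to $T_k$.

Use $w=f_k$ as a coordinate on a transversal to $C_k$. Integrate $\Omega$ over one turn of a nearby orbit, closed up along the transversal. Since $\Omega(X)=0$, this gives
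$$\int_w^{\Pi(w)}\big(\tau_ku^{-m_k}+O(1)\big)\,du=2\pi s_ke_k.$$
If $m_k=1$, it follows that $\Pi'(0)=\exp(2\pi s_ke_k/\tau_k)$. If $m_k\ge2$, it follows that $\Pi(w)-w\sim2\pi s_ke_kw^{m_k}/\tau_k$. In both cases $C_k$ is a limit cycle of multiplicity $m_k$, with interior stability $(-1)^{m_k+1}s_ke_k=\nu_k$. ∎
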